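\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathrm R}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Vol}{\mathrm{Vol}}

\title[Convolutions on higher dimensional tori]{On the rank and the singular locus of convolutions on higher dimensional tori}
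\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generic rank and the exact singular locus of a convolution, on a torus over a finite field, of direct images of perverse sheaves on $\Gm$. The sheaves may have any rank and any ramification, and no characteristic is excluded. This extends a theorem of Rojas-Le\'on on hypergeometric sheaves, and gives explicit square root estimates for sums of products of trace functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Fq$ is a finite field, $p$ is its characteristic, $\ell$ is another prime and $\psi$ is a non-trivial additive character of $\F_p$. We write $\LL_\psi$ and $\LL_\chi$ for the Artin--Schreier and Kummer sheaves, and $\ast$ for convolution with compact supports.

Let $A\in\mathcal M_{r,n}(\ZZ)$ have rank $k$ and non-zero columns. It defines a homomorphism $[A]:\Gm^n\to\Gm^r$, whose image is a $k$-dimensional torus $T$, and its columns define $\iota_1,\ldots,\iota_n:\Gm\to\Gm^r$. To perverse $\Ql$-sheaves $K_1,\ldots,K_n$ on $\Gm$ over $\Fq$, with trace functions $\tau_i$, we attach the object
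$$
\HH_{A,K}=\iota_{1!}K_1\ast\cdots\ast\iota_{n!}K_n=\R[A]_!(K_1\boxtimes\cdots\boxtimes K_n)
$$
on $T$. Its trace function is
$$
\mathrm S_{A,K}(t)=\sum_{y\in(\Fq^\times)^n,\ [A](y)=t}\tau_1(y_1)\cdots\tau_n(y_n).
$$

For $K_i=(\LL_\psi\otimes\LL_{\chi_i})[1]$ these are the hypergeometric sheaves of Gabber and Loeser \cite{GL}. Rojas-Le\'on \cite[Theorem 1]{RL26} proved that, for $p$ outside a finite set depending on $A$, they are lisse on an explicit dense open subset of $T$, of rank $d(A)_{\hat p}v(A)$. Here $d(A)$ is the gcd of the $k\times k$ minors of $A$, $v(A)$ is the normalized volume of a polytope, and $a_{\hat p}=a|a|_p$ is the prime to $p$ part of $a\in\QQ^\times$.

In this article we allow general $K_i$, we allow every $p$, and we find the largest open set on which $\HH_{A,K}$ is lisse. We only ask the $K_i$ to be \emph{admissible}: of positive generic rank, and with no geometric quotient of the form $\LL_\chi[1]$. Among the geometrically irreducible perverse sheaves this leaves out only the punctual and the Kummer ones. Convolution with the former is a translation, and convolution with the latter gives an object which, up to a twist, comes from a smaller torus.

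The answer involves the following invariants of a perverse sheaf $K$ on $\Gm$. It has a generic rank $\rk(K)$ and finitely many \emph{singular points} in $\Gm$. At each of $0$ and $\infty$ it has $\rk(K)$ \emph{slopes} $\lambda\geq0$, counted with multiplicity. We let $c(K)\geq0$ be its Euler characteristic minus its Swan conductors at $0$ and $\infty$. Finally, each irreducible constituent of slope $\lambda>0$ of the wild monodromy at $\infty$ (resp. at $0$) has a \emph{leading term}, a possibly multivalued monomial $\theta y^{\lambda}$ (resp. $\theta y^{-\lambda}$). This is the refined Swan conductor, recalled in section \ref{sec-red}. For $\LL_{\psi(f)}$ with $\deg f$ prime to $p$ it is the leading term of $yf'(y)$.

Let $N=\ker(A)\subseteq\ZZ^n$, of rank $m=n-k$, and let $b_i$ be the linear form $v\mapsto v_i$ on $N$. A set $J$ of $m$ indices is a \emph{basis} if the determinant $\det b_J$ of $(b_j)_{j\in J}$ on the lattice $N$ is non-zero. For $\omega\in\RR^n_{\geq0}$ put
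$$
W(\omega)=\max_J\ |\det b_J|_p\prod_{j\in J}\omega_j .
$$
Let $\Phi$ be a continuous function on $N_\RR$, given by a homogeneous polynomial $\Phi_C$ of degree $m$ on each maximal cone $C$ of a complete simplicial fan. Its \emph{degree} is
\begin{equation}\label{deg}
\deg\Phi=\sum_C\Phi_C\,\kappa(C),\qquad \kappa(\{\xi_1\geq0,\ldots,\xi_m\geq0\})=\frac{|\det(\xi_1,\ldots,\xi_m)|}{\xi_1\cdots\xi_m}.
\end{equation}
This rational function is a constant, independent of the fan \cite{Bri}. We define
$$
v_p(A,K)=\deg\Big(u\mapsto\sum_{\lambda_1,\ldots,\lambda_n}W(\lambda_1|u_1|,\ldots,\lambda_n|u_n|)\Big),
$$
where $\lambda_i$ runs through the slopes of $K_i$ at $\infty$ if $u_i\geq0$, and at $0$ if $u_i<0$.

For $v\in\QQ^n$ put $\|v\|_\omega=\max_i\omega_i|v_i|_p$ and, in characteristic $p$,
$$
g_v(z)=\sum_{i:\ \omega_i|v_i|_p=\|v\|_\omega>0}(v_i)_{\hat p}\,z_i^{|v_i|_p}.
$$
For a set of indices $I$, let $N_I=\{v\in N: v_i=0\text{ for }i\in I\}$. A geometric point $y\in\Gm^n$ is \emph{critical} if there is a possibly empty set $I$, with $y_i$ a singular point of $K_i$ for all $i\in I$, for which one of the following holds.
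\begin{enumerate}
\item[(a)] The forms $b_i$, $i\in I$, are linearly dependent.
\item[(b)] There are $u\in N_I$ and slopes $\lambda_i$ of $K_i$ (at $\infty$ if $u_i\geq0$, at $0$ if $u_i<0$) such that $\omega=(\lambda_i|u_i|)_i$ is non-zero and $g_v(z)=0$ for all $v\in N_I$. Here $z_i$, for $\omega_i>0$, is some value at $y_i$ of a leading term of $K_i$ belonging to the chosen slope.
\end{enumerate}
Only finitely many $u$, and at most $m$ equations for each, need to be considered (lemma \ref{adapted}). We can now state our main result.

\begin{theorem}\label{main}
Let $p$ be any prime, and let $K_1,\ldots,K_n$ be admissible. Then $\HH_{A,K}$ is perverse, and:
\begin{enumerate}
\item Its generic rank on $T$ is
$$
D=\sum_{S}d(A_S)_{\hat p}\;v_p(A_S,K_S)\prod_{i\notin S}c(K_i).
$$
The sum is over the $S\subseteq\{1,\ldots,n\}$ such that the matrix $A_S$ formed by the corresponding columns has rank $k$, and $K_S=(K_i)_{i\in S}$.
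\item The image $Z$ of the set of critical points under $[A]$ is a (possibly empty) closed hypersurface of $T$. The object $\HH_{A,K}$ is a shifted lisse sheaf near $t\in T$ if and only if $t\notin Z$.
\end{enumerate}
\end{theorem}

Deligne's theorem on weights \cite[3.3.1]{Del} then gives:

\begin{corollary}\label{estimate}
If moreover the $K_i$ are mixed of weights $\leq1$, then
$$|\mathrm S_{A,K}(t)|\leq D\,q^{\frac{n-k}2}$$
for every $t\in(T\backslash Z)(\Fq)$.
\end{corollary}

\begin{remark}
If $\HH_{A,K}$ is pure of weight $n$, no smaller constant works for all finite extensions of $\Fq$. We do not determine the weights in general, nor the rank of the middle convolution. Unlike $D$ and $Z$, these can change when the $K_i$ are twisted by Kummer sheaves \cite[Remark 1]{RL26}.
\end{remark}

For $r=1$, convolutions of this kind are described by the work of Katz \cite{Kat88,Kat90} and Rojas-Le\'on \cite{RL13}. For $r>1$, the earlier formulas known to us concern Artin--Schreier or Artin--Schreier--Witt sheaves of rank one which are non-degenerate with respect to a Newton polytope \cite{AS89,DL,LW,Fu}; see also \cite{Liu}. The proof in \cite{RL26} is a reduction to \cite{Fu}. Adolphson and Sperber \cite{AS09} weakened non-degeneracy by removing powers of $p$ from the exponents, and the $p$-adic absolute values above have the same origin. Our description of $Z$ is a relative of the Horn--Kapranov parametrization \cite{Kap}.

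We do not use GKZ sheaves. The rank is computed by a toric degeneration, in the spirit of the polyhedral homotopies of \cite{HS}. The main ingredient is a formula for the nearby cycles of a sheaf whose wild ramification has a different size in each direction. It relies on the dilatations of Abbes and Saito \cite{AbS} and on nearby cycles over a general base \cite{Org,Sai}.

In section \ref{sec-red} we replace the $K_i$ by sheaves with at most one leading term at each end. Section \ref{sec-local} contains the local formula. We compute the rank for these sheaves in section \ref{sec-rank} and their singular locus in section \ref{sec-sing}, where the proof of theorem \ref{main} is completed. Section \ref{sec-ex} gives some examples.

\section{Reduction to elementary sheaves}\label{sec-red}

From now on we work over an algebraically closed field $\F$ of infinite transcendence degree over $\Fq$. A \emph{generic point} of a variety over $\overline{\Fq}$ is an $\F$-point above its scheme-theoretic generic point. We write $\eu$ for the Euler characteristic with compact supports and $K(f)$ for $f^*K$. The coefficients may be $\Ql$ or $\bar\F_\ell$. All our sheaves come from finitely generated fields, so their local monodromies are quasi-unipotent.

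When exponents in $\ZZ[1/p]$ appear we pass to perfections, which does not change the \'etale site, and ``\'etale'' and ``smooth'' are to be read accordingly. An \emph{\'etale neighbourhood} of a subscheme is an \'etale map which is an isomorphism over it.

The next lemma is a form of the theory in \cite{AbS}. We prove the version that we need.

\begin{lemma}\label{leading}
Let $V$ be an irreducible representation of slope $\lambda>0$ of the inertia group at $\infty$, factoring through a $p$-group. There is a unique $\theta\in\F^\times$ with the following property. On an \'etale neighbourhood of the line $y=\infty$ in the $(y,h)$-plane there is a lisse sheaf $\NN$ of rank one, equal to $\LL_\psi(\theta h)$ on the line, such that
$$V(y(1+y^{-\lambda}h))\cong V(y)\otimes\NN$$
off the line. If $V'$ is another such representation of slope $\lambda$, then the slopes of $V\otimes V'$ are all equal to $\lambda$ if $\theta+\theta'\neq0$, and are all smaller if $\theta+\theta'=0$.
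\end{lemma}

\begin{proof}
Take a totally ramified Galois cover $C$ of an \'etale neighbourhood of $\infty$ whose group $\Gamma$ is the monodromy group of $V\oplus V'$. Let $s$ be a uniformizer and $\nu$ the last lower ramification break. By \cite[Chapter IV]{Ser}, $\Gamma_\nu$ is central, the rule $\gamma s=s(1+a_\gamma s^\nu+\cdots)$ embeds it in $\F$, and $\sum_{\gamma\in\Gamma}\min(\mathrm{ord}(\gamma s/s-1),\nu)=\lambda|\Gamma|$.

On $C\times C$, the function $1/y'-1/y$ is a unit times $\prod_{\gamma}(s'-\gamma s)$. Substituting $s'=s(1+s^\nu g)$ we get $y'=y(1+y^{-\lambda}h)$, where on the line $s=0$ the function $h$ is a non-zero multiple of the separable additive polynomial $P(g)=\prod_{\gamma\in\Gamma_\nu}(g-a_\gamma)$. So $(s,g)\mapsto(s,h)$ is \'etale along this line. The diagonal action of $\Gamma$ fixes the line pointwise, so the quotient of the $(s,g)$-plane by $\Gamma$ is \'etale over the $(y,h)$-plane along the line. The action of $\Gamma_\nu$ on $s'$ alone translates $g$ by the roots of $P$. Hence the quotient by $\Gamma\times\Gamma_\nu$ gives an \'etale neighbourhood of the line. On it $V(y')\cong V(y)\otimes\NN$, where $\NN$ is defined by the character through which $\Gamma_\nu$ acts on $V$.

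Pushing out the isogeny $P$ by a character of its kernel gives a sheaf $\LL_\psi(\theta h)$, and $\theta$ depends additively and injectively on the character. This proves existence and the last claim. Finally $\NN$ is the direct image of $\mathcal Hom(V(y),V(y'))$ from the complement of the line, so $\theta$ is unique.
\end{proof}

We call $\theta y^\lambda$ the leading term of $V$. At $0$, the substitution $y\mapsto y(1+y^{\lambda}h)$ defines $\theta y^{-\lambda}$ in the same way. For a general $K$, choose $M$ prime to $p$ such that the semisimplified monodromies of $K(y^M)$ at $0$ and $\infty$ are $p$-groups. The leading terms of $K$ are the functions $M^{-1}z(y^{1/M})$, for $z$ a leading term of $K(y^M)$. They do not depend on $M$, by uniqueness.

\begin{lemma}\label{pairing}
For perverse sheaves $\GGG,K$ on $\Gm$ we have
$$
-\eu(\Gm,\GGG\otimes K)\leq\langle\GGG,K\rangle:=\rk(\GGG)c(K)+c(\GGG)\rk(K)+\sum\max(\lambda,\mu),
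$$
where the sum is over all pairs of slopes of $\GGG$ and $K$ at $0$ and all pairs at $\infty$. The inequality is strict if and only if $\GGG$ and $K$ have a common singular point, or two opposite leading terms.
\end{lemma}

\begin{proof}
Apply the Grothendieck--Ogg--Shafarevich formula. The terms at $0$ and $\infty$ are given by lemma \ref{leading}. We have $c(K)=\sum_sc_s(K)$, where $c_s(K)$ is the Swan conductor at $s\in\Gm$ plus the dimension $\phi_s(K)$ of the vanishing cycles, and $\phi_s(K)>0$ exactly at the singular points. The term of $\GGG\otimes K$ at $s$ is at most $\rk(\GGG)c_s(K)+c_s(\GGG)\rk(K)-\phi_s(\GGG)\phi_s(K)$, with equality if one of the two is lisse at $s$.
\end{proof}

It is convenient to let $N$ be any subgroup of $\ZZ^n$, of rank $m$. Let $G=\Gm^n$ and $X=N\otimes\Gm$, and let $x\mapsto(x_1,\ldots,x_n)$ be the natural finite map $X\to G$. Having fixed coordinates on $X$, we say that a finite order character $\chi=(\chi_1,\ldots,\chi_m)$ is \emph{general} if each $\chi_j$ avoids a suitable finite set depending on the previous ones. We use two standard facts (cf. \cite{GL}).
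\begin{enumerate}
\item[(E1)] The Euler characteristic of a complex on $X$ is unchanged by Kummer twists. Pull-back by an isogeny multiplies it by the separable degree \cite{Ill81}.
\item[(E2)] If $L$ is perverse on $Y\times X$, then $\R\pr_{Y!}(L\otimes\LL_\chi)$ is perverse for general $\chi$.
\end{enumerate}
To see (E2) we may assume $m=1$. Perversity can then fail only if $L\otimes\LL_\chi$ has a non-zero quotient pulled back from $Y$ \cite[4.1.2, 4.2.6]{BBD}, which happens for finitely many $\chi$. The same criterion shows that convolution with $\iota_{i!}K_i$ preserves perversity if $K_i$ is admissible. Indeed, a simple quotient $L'\boxtimes K'$ of $L\boxtimes K_i$ can be pulled back by the action map only if $K'$ is translation invariant, hence Kummer. So $\HH_{A,K}$ is perverse.

For any perverse sheaves $K_i$ over $\overline{\Fq}$ and $t\in G$, put
$$
e(t)=(-1)^{n-m}\,\eu\Big(X,\bigotimes_iK_i(t_ix_i)\Big).
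$$
This is additive in each $K_i$. Let $\eta$ be a generic point of $G$. We say that $e$ \emph{drops} along an irreducible hypersurface with generic point $\zeta$ if $e(\zeta)<e(\eta)$. Two perverse sheaves on $\Gm$ are \emph{similar} if they have the same rank, slopes and invariant $c$, and the same sets of singular points and of leading terms.

\begin{lemma}\label{replace}
\begin{enumerate}
\item We have $e(\zeta)\leq e(\eta)$ for every such $\zeta$. If all $K_i$ are lisse, then $e$ does not increase under any specialization.
\item Replacing $K_i$ by a similar sheaf changes neither $e(\eta)$ nor the hypersurfaces along which $e$ drops.
\item If all $K_i$ have positive rank, and the $b_i$ with $\eu(\Gm,K_i)>0$ span the dual of $N_\QQ$, then $e(\eta)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (E1) and (E2), $(-1)^ne$ gives the Euler characteristics of the stalks of a perverse sheaf on $G$. Its cohomology sheaf in degree $-n$ has injective specialization maps, and its stalk at $\zeta$ lies in degrees $-n$ and $1-n$. This gives the first claim. If the $K_i$ are lisse, then by (E2) we can also arrange that the stalks at two given points lie in degree $-n$, which gives the second.

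(2) Fix the $t_j$ for $j\neq i$, and put $\GGG=\R x_{i!}(\LL_\chi\otimes\bigotimes_{j\neq i}K_j(t_jx_j))[m-n+1]$. Then $e(t)=-\eu(\Gm,\GGG(y)\otimes K_i(t_iy))$. If $t_i$ is transcendental over the other coordinates, lemma \ref{pairing} gives $e(t)=\langle\GGG,K_i\rangle$, the pairing being extended additively to complexes. This settles the case of $\eta$, and that of hypersurfaces which are stable under scaling of $t_i$. For any other hypersurface, the $\zeta_j$ with $j\neq i$ are algebraically independent. Then $\GGG$ is the direct image of a perverse sheaf on $X$, so it is perverse for suitable $\chi$ by (E2). Hence $e$ drops if and only if the inequality of lemma \ref{pairing} is strict for $\GGG$ and $K_i(\zeta_iy)$.

(3) For perverse $\GGG$ we have $\langle\GGG,K_i\rangle\geq\rk(K_i)\langle\GGG,\mathbf 1[1]\rangle$, where $\mathbf 1$ is the constant sheaf. So we may replace $K_i$ by $\mathbf 1[1]$ for all $i$ outside a basis $J$ on which $\eu(\Gm,K_j)>0$. Then $e(\eta)$ is a positive multiple of $\prod_{j\in J}\eu(\Gm,K_j)$, by (E1).
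\end{proof}

A lisse sheaf on $\Gm$ is \emph{elementary} if its monodromy group is a $p$-group and, at each of $0$ and $\infty$, it either is unramified or has a single slope and a single leading term.

\begin{lemma}\label{elementary}
Let $K$ have positive rank, and suppose that its semisimplified monodromies at $0$ and $\infty$ are $p$-groups. Then $K^{\oplus\rk(K)}$ is similar to a direct sum of shifted elementary sheaves and of $\rk(K)c_s(K)$ copies of the punctual sheaf $\delta_s$ for each singular point $s$.
\end{lemma}

\begin{proof}
By \cite{Kat86}, a representation of the inertia group at $\infty$ which factors through a $p$-group extends to a lisse sheaf on $\AAA^1$ with the same monodromy group. Extend in this way each constituent $V$ of $K$ at $\infty$, and likewise each constituent $V'$ at $0$. The sheaves $V\otimes V'$ are the required elementary summands.
\end{proof}

Elementary sheaves can be reduced modulo $\ell$ without changing $e$, the slopes or the leading terms. Until the proof of theorem \ref{main} we take coefficients in $\bar\F_\ell$.

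\section{A local index formula}\label{sec-local}

All our vanishing statements come from the following criterion.

\begin{lemma}\label{homotopy}
Let $Y$ be a scheme of finite type over an $\F$-scheme $S$, $\FF$ a sheaf on $Y$, $x$ a geometric point of $Y$, and $C=\AAA^1$ or $\Gm$. Suppose that on an \'etale neighbourhood of $C\times x$ in $C\times Y$ there are a smooth $S$-morphism $a$ to $Y$, equal to the projection $\pr$ on $C\times x$, and a lisse sheaf $\NN$ of rank one, non-constant on $C\times x$, with $a^*\FF\cong\pr^*\FF\otimes\NN$. Then $\FF_x$ and the cohomology of every Milnor fibre at $x$ vanish, and this remains true after any base change.
\end{lemma}

\begin{proof}
The hypothesis is stable under base change, so we may take $S$ strictly local. Let $j$ be the inclusion of a geometric fibre in $Y$, and let $\mathcal M$ be $\FF$ or $\R^ij_*j^*\FF$. By smooth base change $a^*\mathcal M\cong\pr^*\mathcal M\otimes\NN$. So the constant sheaf $\mathcal M_x$ on $C\times x$ is isomorphic to its twist by $\NN$, and must be zero.
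\end{proof}

We will also use the following result of Orgogozo \cite{Org}, in the form given in \cite[Proposition 1.8]{Sai}. Let $Y\to S$ be a morphism of finite type of noetherian schemes. Let a constructible sheaf on $Y$ be universally locally acyclic outside a closed subscheme $Y_0$ which is quasi-finite over $S$. Then its nearby cycles $\R\Psi$ are constructible and commute with base change. Moreover, for geometric points $x$ of $Y$ and $s,s'$ of $S$ with specializations $x\gets s\gets s'$, there is an exact triangle
\begin{equation}\label{triangle}
\R\Psi_{x\gets s}\to\R\Psi_{x\gets s'}\to\bigoplus_{x'}\R\Phi_{x'\gets s'}\to,
\end{equation}
where $x'$ runs through the points above $s$ of the strict localization of $Y_0$ at $x$.

Let $g_1,\ldots,g_m$ be Laurent polynomials in $m$ variables with exponents in $\ZZ[1/p]$. The \emph{multiplicity} $\mathrm{mult}_x(g)$ of an isolated common zero $x$ is $p^{-am}$ times the usual multiplicity of $(g_1^{p^a},\ldots,g_m^{p^a})$, for $a$ large.

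\begin{proposition}\label{index}
Let $\FF$ be lisse on $\Gm^m\times\Gm$, with coordinates $(x,\pi)$. Suppose that for each $j$ there is a positive $c_j\in\ZZ[1/p]$ such that, on an \'etale neighbourhood of $\{\pi=0\}$, the substitution $x_j\mapsto x_j(1+\pi^{c_j}h)$ twists $\FF$ by a lisse sheaf of rank one which equals $\LL_\psi(g_j(x)h)$ for $\pi=0$. Then, at an isolated common zero $x^0$ of the $g_j$, the nearby cycles of $\FF$ with respect to $\pi$ satisfy
$$\eu(\R\Psi(\FF)_{x^0})=(-1)^m\,\rk(\FF)\,\mathrm{mult}_{x^0}(g).$$
\end{proposition}

\begin{proof}
Let $B=\PP^1\times\AAA^m$, with coordinates $(\beta,\xi)$, and $S=\AAA^1_\pi\times B$. Let $S_0\subset S$ be the divisor where $\pi=0$ or $\beta=0$. On $\Gm^m\times S$ consider the sheaf
$$
\FF\otimes\LL_\psi\Big(\sum_j\beta^{-1}\pi^{-c_j}(x_j-\xi_j)^{p+1}\Big),
$$
extended by zero over $S_0$. Let $\mathcal Z\subset\Gm^m\times B$ be defined by the $m$ equations
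$$\beta g_j(x)+x_j(x_j-\xi_j)^p=0,$$
divided by $\beta$ near $\beta=\infty$. Apply lemma \ref{homotopy} to $x_j\mapsto x_j(1+\beta\pi^{c_j}h)$, omitting the factor $\beta$ near $\beta=\infty$ and discarding the lisse factor $\FF$ where $\pi\neq0$. Over $S_0$ the twist is $\LL_\psi$ of $h$ times the $j$-th equation. So our sheaf is universally locally acyclic outside the part of $\AAA^1\times\mathcal Z$ lying over $S_0$.

Let $\mathcal Z^\circ$ be the open subset of $\mathcal Z$ where it is quasi-finite over $B$. After raising the equations to a $p$-th power it is a complete intersection, hence flat over $B$. For $\beta\neq\infty$ the equations determine $\xi$ as a function of $(x,\beta)$. Hence $\mathcal Z^\circ$ is irreducible.

For $z\in\mathcal Z^\circ$, viewed as a point with $\pi=0$, let $\mu(z)=\eu(\R\Psi_{z\gets s'})$, with $s'$ generic in $S$. If $s\notin S_0$, the third term of (\ref{triangle}) is absent, so $\mu(z)$ can be computed along any curve not contained in $S_0$. If $s\in S_0$ the first term vanishes, by base change. Taking $s$ generic in $\{\pi=0\}$, we see that $\mu(z)$ is the generic value of $\mu$ times the number of points of the geometric generic fibre of $\mathcal Z^\circ$ which specialize to $z$. By flatness, the multiplicity of $z$ in its fibre obeys the same rule. So $\mu(z)/\mathrm{mult}(z)$ is constant on $\mathcal Z^\circ$.

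At the point $x=x^0$, $\beta=\infty$ this ratio is the one to be computed. We evaluate it at $\beta=0$, $x=\xi=(1,\ldots,1)$, where the multiplicity is $p^m$. Fix $\xi$, and apply (\ref{triangle}) with $s$ generic in $\{\beta=0\}$. There is a single point $x'$, and $\FF$ is lisse there. By the K\"unneth formula for nearby cycles \cite[4.7]{Ill94}, $\mu$ is $\rk(\FF)$ times the $m$-th power of the Euler characteristic of the nearby cycles of $\LL_\psi(y^{p+1}/\beta)$ at $y=0$. On $\PP^1$ these nearby cycles vanish at all other points, by lemma \ref{homotopy} for $y\mapsto y(1+\beta y^{-p-1}h)$. So their Euler characteristic is $\eu(\AAA^1,\LL_\psi(y^{p+1}))=-p$, and the ratio is $(-1)^m\rk(\FF)$.
\end{proof}

\section{The generic rank}\label{sec-rank}

In this section $K_i=\FF_i[1]$, with $\FF_i$ elementary of slopes $\lambda_i^+$ at $\infty$ and $\lambda_i^-$ at $0$. For $u\in\RR^n$ put $\omega_i=\omega_i(u)=\lambda_i^\pm|u_i|$, the sign being that of $u_i$, and
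$$
E(u)=\{i:\omega_i>0\},\quad E_0(u)=\{i:u_i=0\},\quad N^u=N_{E(u)},\quad X^u=N^u\otimes\Gm.
$$
For $i\in E(u)$ let $z_i=\theta_iy_i^{\pm\lambda_i^\pm}$ be the corresponding leading term. Let $\Cr_u\subseteq G$ be defined by $g_v(z)=0$ for all $v\in N$, and put
$$Z_u=X\cdot\Cr_u,\qquad C_u(t)=\{x\in X:tx\in\Cr_u\}.$$

For a basis $J$, let $(v^j)_{j\in J}$ be the basis of $N_\QQ$ dual to $(b_j)_{j\in J}$. We say that $J$ is \emph{adapted} to $u$ if $|v^j_i|_p\,\omega_i\leq\omega_j$ for all $i\notin J$ and $j\in J$. We then call $(i,j)$ a \emph{tie} if both sides are equal and positive. Let $\mathcal A$ be the arrangement in $\RR^n$ formed by the hyperplanes $u_i=0$ and $|v_i^j|_p\lambda_i^\pm u_i=\pm\lambda_j^\pm u_j$, for all bases and all signs. On each (relatively open) face of $\mathcal A$ the function $\omega$ is linear, and the adapted bases and their ties are constant.

\begin{lemma}\label{adapted}
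\begin{enumerate}
\item Adapted bases exist. If $J$ is adapted, then it attains the maximum $W(\omega)$, we have $\|v\|_\omega=\max_{j\in J}\omega_j|v_j|_p$ on $N_\QQ$, and $\Cr_u$ is defined by
\begin{equation}\label{eqs}
g_{v^j}=z_j+\sum_{(i,j)\text{ a tie}}(v^j_i)_{\hat p}\,z_i^{|v^j_i|_p}=0\qquad(j\in J\cap E(u)).
\end{equation}
In particular $\Cr_u$ depends only on the face of $\mathcal A$ containing $u$.
\item $\Cr_u$ is stable under scaling of the $y_i$ with $i\notin E(u)$, and under the cocharacters in $N$ which are parallel to that face.
\item If $t$ is generic in a component of $\overline{Z_u}$ of codimension $c$, then $\dim C_u(t)=\dim X^u+c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For another basis $J'$ we have
\begin{equation}\label{minor}
\det b_{J'}=\pm\det b_J\cdot\det(v^j_i)_{i\in J'\backslash J,\,j\in J\backslash J'}.
\end{equation}
If all $\omega_i>0$, a basis attaining $W(\omega)$ is therefore adapted, and existence in general follows by passing to a limit in $\omega$. Expanding the last determinant shows that an adapted basis attains $W(\omega)$. The formula for the norm follows from $v=\sum v_jv^j$.

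For $c>0$, the sum of the terms $(v_i)_{\hat p}z_i^{|v_i|_p}$ with $\omega_i|v_i|_p=c$ is an additive function of $v$ on the group $\{\|v\|_\omega\leq c\}$. Also $g_{av}=a_{\hat p}\,g_v^{|a|_p}$. So the equations (\ref{eqs}) imply all the others. They are homogeneous for the actions in (2).

The $v^j$ with $j\notin E(u)$ span $N^u_\QQ$, and (\ref{eqs}) determines the $y_j$ for $j\in J\cap E(u)$ up to finitely many choices. So $\{(t,x):tx\in\Cr_u\}$ is empty or of pure dimension $n+\dim X^u$, which gives (3).
\end{proof}

Now let $t\in G(\F((\pi)))$, with $t_i=\pi^{-w_i}(\bar t_i+O(\pi))$ and $\bar t_i\neq0$. The arrangement $\mathcal A$, or any finer rational one, cuts $w+N_\RR$ into relatively open cells $\sigma$. After extracting a root of $\pi$ we may assume that the vertices lie in $w+N$. This subdivision defines a proper toric scheme $\mathcal X$ over $\F[[\pi]]$ whose generic fibre compactifies $X$ \cite[IV.3]{KKMS}. Its special fibre is the union of the orbits $O_\sigma=X/(N_\sigma\otimes\Gm)$, where $N_\sigma\subseteq N$ consists of the vectors parallel to $\sigma$.

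Put $y_i=t_ix_i$. A monomial $\prod y_i^{a_i}$ is regular on the affine chart of $\sigma$ if $\sum a_iu_i\leq0$ on $\sigma$. It is a unit if equality holds on $\sigma$, and vanishes on $O_\sigma$ otherwise. On the orbit $O_u=X$ of a vertex $u$, the function $\pi^{u_i}y_i$ restricts to $\bar t_ix_i$.

Let $\Psi$ be the nearby cycles of $\LL_\chi\otimes\bigotimes_i\FF_i(y_i)$, extended by zero to $\mathcal X$. By (E1) and proper base change,
\begin{equation}\label{sum}
e(t)=(-1)^m\sum_\sigma\eu(O_\sigma,\Psi).
\end{equation}

\begin{proposition}\label{vanishing}
Let $\chi$ be general and $u\in\sigma$. The stalk of $\Psi$ at the image of $\bar x\in X$ in $O_\sigma$ vanishes unless $N_\sigma\cap N^u=0$ and $\bar t\bar x\in\Cr_u$.
\end{proposition}

\begin{proof}
The factors $\FF_i(y_i)$ with $i\notin E(u)$ extend to lisse sheaves on the chart, so we may discard them. A non-zero $v\in N_\sigma\cap N^u$ gives an action of $\Gm$ which fixes $O_\sigma$ and the remaining $y_i$. It twists the sheaf by $\LL_{\chi\circ v}$, which is non-constant for general $\chi$. So lemma \ref{homotopy} applies.

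Now suppose that one of the equations (\ref{eqs}) fails at $\bar t\bar x$, and let $v\in N$ be a non-zero multiple of the corresponding $v^j$. For $i\in E(u)$ put $\epsilon_i=\theta_i/z_i$, and put $\epsilon=\epsilon_j^{|v_j|_p}$. These monomials are regular on the chart and vanish on $O_\sigma$. Consider the map $a(h,x)=v(1+\epsilon h)\cdot x$. We have $a^*\epsilon=\epsilon(1+\epsilon h)^\nu$ for some $\nu$, and
$$(h,x)\mapsto(-h(1+\epsilon h)^{-\nu-1},a(h,x))$$
is an involution of $\{1+\epsilon h\neq0\}$. So $a$ is smooth.

Write $a^*y_i=y_i(1+\epsilon_ih_i)$. If $v_i=0$ then $h_i=0$. Otherwise, with $q_i=|v_i|_p^{-1}$,
$$h_i=(\epsilon^{q_i}/\epsilon_i)\big((v_i)_{\hat p}h^{q_i}+O(\epsilon^{q_i})\big).$$
The monomial $\epsilon^{q_i}/\epsilon_i$ is regular, since $J$ is adapted, and it vanishes on $O_\sigma$ unless $\omega_i|v_i|_p=\|v\|_\omega$. We can therefore pull back the isomorphism of lemma \ref{leading} by $(y_i,h_i)$. (Different constituents of $\FF_i$ may give different sheaves $\NN$, but these agree on the line, hence on an \'etale neighbourhood of it.) Since $\LL_\psi(f^p)\cong\LL_\psi(f)$, the map $a$ twists our sheaf by a lisse sheaf whose restriction to $\AAA^1\times O_\sigma$ is $\LL_\psi(\epsilon g_v(z)h)$. At our point $\epsilon g_v(z)\neq0$, and lemma \ref{homotopy} applies again.
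\end{proof}

Suppose that $t=\pi^{-w}\bar t$, and let $u$ be a vertex. Choose an adapted basis $J$, and $M>0$ such that all $Mv^j$ lie in $N$. These vectors define an isogeny $X'\times X''\to X$, where $X'$ corresponds to $J\cap E(u)$ and $X''$ maps onto $X^u$. The pull-back of $\Psi|_{O_u}$ is
\begin{equation}\label{vertex}
\Psi'\otimes\LL_\chi\otimes\bigotimes_{i\in E_0(u)}\FF_i(\bar t_ix_i)\otimes\bigotimes_{i\notin E(u)\cup E_0(u)}\mathbf 1^{\oplus\rk(\FF_i)},
\end{equation}
where $\Psi'$ denotes the nearby cycles of $\bigotimes_{i\in E(u)}\FF_i(y_i)$ on $X'$. The last computation, with $\epsilon$ a power of $\pi$, shows that proposition \ref{index} applies to $\Psi'$, with the functions $g_{Mv^j}(z(\bar tx))$.

\begin{theorem}\label{rank}
For elementary sheaves, $e(\eta)=\prod_i\rk(\FF_i)\cdot\deg\big(W\circ\omega|_{N_\RR}\big)$.
\end{theorem}

\begin{proof}
Take $t=\pi^{-w}\bar t$, with $\bar t$ generic, and with $w$ such that $w+N_\RR$ is transversal to every intersection of hyperplanes of $\mathcal A$ that it meets. If $N_\sigma\not\subseteq N^u$, then $Z_u$ is not dense, by lemma \ref{adapted}. So by proposition \ref{vanishing} only the vertices contribute to (\ref{sum}).

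The degree also splits over the vertices. On a maximal cell $P$, the function $\Phi=W\circ\omega$ is a polynomial; let $\Phi_P$ be its part of degree $m$. Extend $\kappa$ additively to pointed cones, with value $0$ on those of dimension $<m$. Then $\kappa(C)$ is the Laplace transform of the dual cone, a valuation which vanishes on cones containing a line \cite{Bar}. The duals of the tangent cones $P_u$ at the vertices of $P$ subdivide the dual of its recession cone $P_\infty$. So $\kappa(P_\infty)=\sum_u\kappa(P_u)$. Since $\Phi=\Phi_P$ on $P_\infty$, we get
$$
\deg(\Phi|_{N_\RR})=\sum_u\deg_u,\qquad\deg_u=\sum_{P:\ u\in\overline P}\Phi_P\,\kappa(P_u).
$$
We show that $(-1)^m\eu(O_u,\Psi)=\prod_i\rk(\FF_i)\cdot\deg_u$ for each vertex $u$. Write $E=E(u)$ and $E_0=E_0(u)$, and let $J$ be adapted.

\emph{Case 1: the $b_i$ with $i\in E\cup E_0$ do not span.} Then $\Phi=0$ near $u$. Up to a Kummer twist, (\ref{vertex}) is pulled back from a torus of smaller dimension. Both sides are zero.

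\emph{Case 2: some $j\in J\cap E$ is in no tie.} Then $g_{v^j}=z_j$, so $\Psi|_{O_u}=0$. Near $u$, the maximum defining $\|v^j\|_\omega$ is attained only at $j$. So $j$ lies in every adapted basis, by lemma \ref{adapted}. Hence $\Phi/\omega_j$ is continuous and piecewise polynomial of degree $\leq m-1$ near $u$. For its part of degree $m-1$ the sum (\ref{deg}) is a polynomial of degree $-1$ \cite{Bri}, that is, zero. So $\deg_u=0$.

\emph{Case 3: neither holds.} For each $j\in J\cap E$ choose a tie $(i(j),j)$, and put $\gamma_j=|v^j_{i(j)}|_p$. Consider the linear forms $L_j=\omega_j-\gamma_j\omega_{i(j)}$ (near $u$) and the coordinates $u_i$, $i\in E_0$. They are independent on $\RR^n$, they define hyperplanes of $\mathcal A$ through $u$, and there are at least $m$ of them. By transversality they restrict to a basis of the dual of $N_\RR$, and there is no further tie. We may then take $J\backslash E=E_0$.

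So the ties partition $E$ into stars with centres in $E\backslash J$. Near $u$, a basis contributing to $\Phi$ lies in $E\cup E_0$, and hence contains $E_0$. By (\ref{minor}), those which can attain the maximum are obtained by omitting one element of each star. Put $\omega'_j=\omega_j/\gamma_j$ for $j\in J\cap E$, and $\omega'_i=\omega_i$ for the centres. Near $u$,
$$
\Phi=|\det b_J|_p\prod_j\gamma_j\prod_{i\in E_0}\omega_i\prod_{\text{stars}}\frac{\prod_i\omega'_i}{\min_i\omega'_i}.
$$
Apply Lagrange's identity $\sum_i\prod_{i'\neq i}\xi_{i'}/(\xi_{i'}-\xi_i)=1$ to the linear parts of the $\omega'_i$ in each star. It gives
\begin{equation}\label{localdeg}
\deg_u=|\det b_J|_p\cdot\big|\det\big((L_j)_{j\in J\cap E},(u_i)_{i\in E_0}\big)\big|\cdot\prod_{i\in E_0}(\lambda_i^++\lambda_i^-).
\end{equation}

Replacing $N$ by a sublattice of index $a$ multiplies both (\ref{localdeg}) and $\eu(O_u,\Psi)$ by $a_{\hat p}$. So we may assume that $X=X'\times X''$. The $g_{Mv^j}$ are binomials whose two exponents differ by $|M|_pL_j$. They have $|M|_p^{\dim X'}|\det(L_j)|$ common zeros in $X'$, counted with multiplicity. The sheaves $\FF_i(\bar t_ix_i)$, $i\in E_0$, depend on separate coordinates of $X''$, and have Euler characteristic $-M|M|_p\rk(\FF_i)(\lambda_i^++\lambda_i^-)$. The first two factors of (\ref{localdeg}) are now $|M|_p^m$ and $M^{|E_0|}|\det(L_j)|$. So the claim follows from (\ref{vertex}) and proposition \ref{index}.
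\end{proof}

\section{The singular locus}\label{sec-sing}

We keep the notation of section \ref{sec-rank}. Let $\mathcal D\subseteq G$ be the union of the $Z_u$ for $u\in N$ with $\omega(u)\neq0$. By lemma \ref{adapted} it is constructible and not dense, since $u$ is parallel to its own face and does not lie in $N^u$. If the $b_i$ with $\FF_i$ non-constant do not span, then $e=0$ identically. Otherwise we have:

\begin{theorem}\label{singular}
Suppose that the $b_i$ with $\FF_i$ non-constant span the dual of $N_\QQ$. Then $\mathcal D$ is a (possibly empty) closed hypersurface, and $e(t)<e(\eta)$ if and only if $t\in\mathcal D$.
\end{theorem}

\begin{proof}
We may discard the constant $\FF_i$. Let $\bar t\notin\mathcal D$, and lift it to $t\in G(\F[[\pi]])$ with generic fibre above the generic point of $G$. In (\ref{sum}) the vertex $0$ contributes $e(\bar t)$. The other cells contribute nothing, by proposition \ref{vanishing}, since $N^u=N$ when $\omega(u)=0$. So $e(\bar t)=e(\eta)$.

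Let $\zeta$ be a generic point of a component $Y$ of $\overline{\mathcal D}$. By lemma \ref{replace}(1), it remains to prove that $Y$ is a hypersurface and that $e(\zeta)<e(\eta)$. Let
$$\Sigma=\{u\in N_\RR:\omega(u)\neq0,\ \zeta\in Z_u\}.$$
For $u\in\Sigma$, $Y$ is a component of $\overline{Z_u}$, so it is stable under scaling of the $t_i$ with $i\notin E(u)$. These $\zeta_i$ are therefore algebraically independent over the algebraic closure $\F_u$ of the field generated by the other coordinates of $\zeta$. The variety $C_u(\zeta)$ is defined over $\F_u$. As $Y\neq G$, we may assume that $Y$ is not stable under scaling of $t_1$. Then $\omega_1>0$ on $\Sigma$.

Call $u$ \emph{tight} if $N^u\to\ZZ^{E_0(u)}$ is injective. Any $u$ can be made tight, without changing $\omega(u)$ or $\Cr_u$, by moving it in $u+N^u_\RR$ within its closed orthant. For tight $u$, the lattice $N^u$ and the sheaves $(\FF_i)_{i\in E_0(u)}$ form the \emph{residual family}. The generic value of its function $e$ is positive, by lemma \ref{replace}(3).

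\emph{Step 1: the function $f=\sum_i\omega_i^2/\omega_1^2$ has a maximum on $\Sigma$.} Let $u\in\Sigma\cap N$, and let $u'$ lie in the closure of its cell, with $\omega(u')\neq0$. A basis adapted to $u$ is adapted to $u'$. As $\pi\to0$, the equations (\ref{eqs}) of $u(\pi)\Cr_{u'}$ tend to some of the equations of $\Cr_u$. They can be solved for the $y_j$, so $\Cr_u\subseteq\overline{Z_{u'}}$. Since $\zeta$ is generic in a component of $\overline{\mathcal D}$, we get $u'\in\Sigma$. Hence $\omega(\Sigma)\cap\{\omega_1=1\}$ is a finite union of compact rational polytopes. By convexity, $f$ attains its maximum at some $u\in N$, which we take tight.

\emph{Step 2: $Y$ is a hypersurface.} Otherwise $\dim C_u(\zeta)\geq\dim X^u+2$. Then $C_u(\zeta)$ contains a curve, defined over $\F_u$, on which $x_1$ is constant and some $x_i$ with $i\in E(u)$ is not. At each place of this curve write $x=\pi^{-v}(\bar x+O(\pi))$, with $v\in N$. These vectors have $v_1=0$, add up to zero, and do not all lie in $N^u$. So we can choose a place where $v\notin N^u$ and the derivative of $\sum_{i\in E(u)}\omega_i^2$ at $u$ along $v$ is non-negative. By strict convexity, $f(u+\epsilon v')>f(u)$ for every $v'\in v+N^u_\RR$ and small $\epsilon>0$.

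Apply (\ref{sum}) and proposition \ref{vanishing} to the residual family at the point $(\zeta_ix_i)_{i\in E_0(u)}$ given by this place, which lies above the generic point. Its nearby cycles are not all zero. So there are $v'\in v+N^u_\QQ$ and $\bar x'\in\bar xX^u$ such that $\zeta\bar x'$ satisfies the equations of $\Cr_{u+\epsilon v'}$ indexed by the vectors of $N^u$. Take $J$ adapted to $u+\epsilon v'$, hence to $u$. The remaining equations (\ref{eqs}) are those with $j\in E(u)$. They hold too, being the leading coefficients at our place of the equations of $\Cr_u$. So $u+\epsilon v'\in\Sigma$, a contradiction.

\emph{Step 3: $e$ drops along $Y$.} Now $\zeta_2,\ldots,\zeta_n$ are algebraically independent, and $C_u(\zeta)$ is a finite union of cosets of $X^u\cdot u(\Gm)$. Choose a point $x^0$ of it over $\F_u$. Let
$$\GGG=\R x_{1!}\Big(\LL_\chi\otimes\bigotimes_{i>1}\FF_i(\zeta_ix_i)\Big)[m],$$
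which is perverse for $\chi$ general in coordinates adapted to $x_1$. By lemma \ref{pairing}, it suffices to show that $\GGG(y)$ and $\FF_1(\zeta_1y)$ have opposite leading terms.

We detect this by an auxiliary degeneration. Put $s=\pi^{u_1}x_1$, and replace the factor $\FF_1(\zeta_1x_1)$ by
$$\mathcal P=\FF_1\big(\zeta_1x_1(s/x_1^0)^p\big).$$
This is the situation of section \ref{sec-rank}, with $b_1$ multiplied by $p+1$ and $w=(-pu_1,0,\ldots,0)$. The set $\Cr_u$ is unchanged, as $p+1\equiv1\bmod p$. Add to $\mathcal A$ the translates of the coordinate hyperplanes through $u$. Then $u$ is a vertex and $s$ extends to a proper map $\mathcal X\to\PP^1_{\F[[\pi]]}$.

On $O_u$, the complex $\Psi$ is supported on the set of $x$ with
$$(\zeta_1(x_1/x_1^0)^p,\zeta_2,\ldots,\zeta_n)\cdot x\in\Cr_u.$$
Only finitely many points $(t_1,\zeta_2,\ldots,\zeta_n)$ lie in $Z_u$, so $x_1$ takes finitely many values on this set. Since $u_1\neq0$, the coset $x^0X^u$ is one of its connected components. By (\ref{vertex}), proposition \ref{index} and the positivity of $e$ for the residual family, $\eu(x^0X^u,\Psi)\neq0$.

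A boundary point of this coset is the image of one of its points in an orbit $O_\sigma$, where $\sigma$ contains $u+\epsilon v$ for some $0\neq v\in N^u$ and all small $\epsilon>0$. The stalk of $\Psi$ vanishes there, by proposition \ref{vanishing}. Indeed, if $E(u+\epsilon v)=E(u)$, then $v\in N_\sigma\cap N^{u+\epsilon v}$. If not, a non-zero stalk would put the generic point $(\zeta_ix^0_i)_{i\in E_0(u)}$ in the set $\mathcal D$ of the residual family.

So the extension by zero of $\Psi|_{x^0X^u}$ is a direct summand of $\Psi$. It has non-zero cohomology and lies in the fibre $s=x^0_1$. Nearby cycles commute with proper direct images, so those of $\GGG(\pi^{-u_1}s)\otimes\mathcal P$ do not vanish at $s=x_1^0$. After a Kummer cover, apply the argument of proposition \ref{vanishing} to each constituent of the local monodromy of $\GGG$, with a substitution $s\mapsto s(1+\pi^ch)$. It shows that some constituent has the same slope as $\FF_1$, and a leading term whose value at $x_1^0$ is opposite to that of the leading term of $\FF_1(\zeta_1y)$. These two monomials are then opposite.
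\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We return to $N=\ker(A)$ and to $\Ql$-coefficients. A fibre of $[A]$ over $T$ consists of $d(A)_{\hat p}$ cosets $yX$, and $(-1)^k\eu((\HH_{A,K})_t)$ is the sum of the corresponding values $e(y)$. We compute $e(\eta)$, and show that the union of the hypersurfaces along which $e$ drops is $X\cdot\mathrm{Crit}$, where $\mathrm{Crit}$ is the set of critical points. For this we only use that the $K_i$ have positive rank and positive Euler characteristic.

Replacing every $K_i(y)$ by $K_i(y^M)$, with $p\nmid M$, replaces $e(t)$ by $M^me(t^M)$. It multiplies the formula for $D$ by $M^m$, and replaces $\mathrm{Crit}$ by its preimage under $y\mapsto y^M$. So by lemma \ref{replace}(2) we may replace the $K_i^{\oplus\rk(K_i)}$ by the direct sums of lemma \ref{elementary}. Then $e$ splits according to the choice of a summand for each $i$: a punctual sheaf $\delta_{s_i}$ for $i\in I$, and an elementary sheaf for $i$ in the complement $S$. By lemma \ref{replace}(1), $e$ drops along a hypersurface if and only if one of these terms does.

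If the $b_i$, $i\in I$, are dependent, the term is supported on $X\cdot\{y_i=s_i,\ i\in I\}$, and does not contribute to $e(\eta)$. This set lies in the one given by a minimal dependent subset of $I$, so let $I$ be minimal. The set is then an irreducible hypersurface. Take $\delta_{s_i}$ for $i\in I$ and $K_i$ for $i\in S$. At a generic point of the hypersurface, the resulting $e$ is a negative multiple of the generic value for $(N_I,K_S)$, because $N_I$ has rank $m-|I|+1$. So $e$ drops, by lemma \ref{replace}(3). This accounts for the critical points of type (a).

The $b_i$, $i\in I$, are independent if and only if $A_S$ has rank $k$. In that case the term is obtained from the function $e$ of $N_I=\ker(A_S)$ and $(\FF_i)_{i\in S}$ by summing over the fibres of
$$\Gm^S/(N_I\otimes\Gm)\to G/X,\qquad y\mapsto(y,(s_i)_{i\in I}).$$
This is a translate of an isogeny of degree $d(A_S)/d(A)$. Theorem \ref{rank} and the linearity of $\deg$ now give (1).

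By theorem \ref{singular}, such a term drops exactly along the $X$-orbits of the corresponding critical points of type (b), provided that the $b_i$ with $\FF_i$ non-constant span the dual of $N_{I,\QQ}$. Otherwise it is zero. Every orbit of type (b) is reached by a term of the first kind. Indeed, make $u$ tight, and choose $J_0\subseteq E_0(u)\cap S$ giving a basis of the dual of $(N_I)^u_\QQ$. For $i\in J_0$, the sheaf $K_i$ has a non-constant elementary summand or a singular point. In the first case choose that summand. In the second, add $i$ to $I$ and translate $y$ by $(N_I)^u\otimes\Gm$ so that $y_i$ is singular.

It follows that $Z$ is the union of the hypersurfaces of $T$ along which the Euler characteristic of the stalks of $\HH=\HH_{A,K}$ changes. As $\HH$ is perverse, these are exactly the hypersurfaces at whose generic point it is not a shifted lisse sheaf. So $\HH$ is not a shifted lisse sheaf near any point of $Z$, and on $U=T\backslash Z$ it is one outside a closed subset $Y$ of codimension $\geq2$.

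It remains to remove $Y$. The local cohomology sheaves of $\HH$ along $Y$ lie in degrees $\geq2-k$. So the cohomology sheaf $\mathcal E$ of $\HH|_U$ in degree $-k$ is the direct image of its restriction to $U\backslash Y$. By Zariski--Nagata purity it is lisse, of rank $D$. The same holds after twisting the $K_i$ by Kummer sheaves, which changes neither $D$, nor $Z$, nor the Euler characteristics of the stalks.

Let $t\in U$. Its fibre has no critical point of type (a), so the restriction of $(K_1\boxtimes\cdots\boxtimes K_n)[-k]$ to it is perverse. By (E2), after a suitable twist the stalk at $t$ lies in degree $-k$. Hence $(-1)^k\eu(\HH_t)=D$ for all $t\in U$. The map $\mathcal E[k]\to\HH|_U$ is an injection of perverse sheaves, since $\mathcal E[k]$ has no subobject supported on $Y$. All stalks of its cokernel have Euler characteristic zero, so the cokernel is zero.
\end{proof}

\section{Examples}\label{sec-ex}

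\subsection{The hypergeometric case}
For $K_i=(\LL_\psi\otimes\LL_{\chi_i})[1]$ we have $c(K_i)=0$, $\omega_i=u_i^+:=\max(u_i,0)$ and $z_i=y_i$. So in every characteristic the rank is
$$
d(A)_{\hat p}\cdot\deg\Big(u\mapsto\max_J|\det b_J|_p\prod_{j\in J}u_j^+\Big).
$$
Take $A=(2\;-1\;1)$, for which the prime $2$ is excluded in \cite[Remark 2]{RL26}. Here $N=\{(b,a+b,a-b)\}$ and, with $\gamma=|2|_p$, the function above is $u_2^+\max(u_1,\gamma u_3)$. Its degree is $|\det(u_2,u_1-\gamma u_3)|=1+2\gamma$. This is $3$ for odd $p$ and $2$ for $p=2$, as found there.

\subsection{The case where $p$ divides no minor}\label{volume}
Suppose that all non-zero $\det b_J$ are prime to $p$, and that each $K_i$ is lisse with a single slope $\lambda_i^+$ at $\infty$ and a single slope $\lambda_i^-$ at $0$. Let $\Delta$ be the convex hull of the points $0$, $\lambda_i^+b_i$ and $-\lambda_i^-b_i$. Then
$$
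D=d(A)_{\hat p}\cdot m!\,\Vol(\Delta)\cdot\prod_i\rk(K_i).
$$
Indeed, the identity $\deg(W\circ\omega)=m!\Vol(\Delta)$ no longer involves $p$, and it is homogeneous in the slopes. So we may check it for integral slopes and large $p$. Apply theorem \ref{rank} to the sheaves $\LL_\psi(y^{\lambda_i^+}+y^{-\lambda_i^-})$. The resulting Laurent polynomial has generic coefficients on each face of $\Delta$ not containing $0$. So it is non-degenerate for large $p$, and $e(\eta)=m!\Vol(\Delta)$ by \cite{DL}.

\subsection{A case with $r=2$}
Let $K$ be a shifted lisse sheaf of rank $R$, mixed of weights $\leq1$, with trace function $\tau$. Assume that it is tame at $0$, and irreducible at $\infty$ with slope $\beta/\alpha>0$ in lowest terms. Take all $K_i=K$ and
$$A=\begin{pmatrix}-1&-1&1&0\\-1&1&0&1\end{pmatrix},\qquad N=\{(a,b,a+b,a-b)\}.$$
The only basis with determinant other than $\pm1$ is $\{3,4\}$. It is never needed in $W$, since $u_3^+u_4^+\leq u_1^+\max(u_3^+,u_4^+)$. So the formula in \ref{volume} holds for all $p$, and gives $D=3R^4\beta^2/\alpha^2$.

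If $\omega(u)\neq0$ and $u$ is not a multiple of $(1,0,1,1)$, then $g_{(1,0,1,1)}$ or $g_{(0,1,1,-1)}$ is a monomial. For $u=(1,0,1,1)$ the equations are $z_1=-2z_3=-2z_4$, with $z_i^\alpha=\theta^\alpha y_i^\beta$. Since $t_1t_2=y_3y_4/y_1^2$, the singular locus is given by $4^\alpha(t_1t_2)^\beta=1$, and it is empty for $p=2$. Outside it,
$$
\Big|\sum_{x,y\in\Fq^\times}\tau(x)\tau(y)\tau(t_1xy)\tau(t_2x/y)\Big|\leq 3R^4(\beta/\alpha)^2\,q.
$$
For normalized Kloosterman sums in $R$ variables the constant is $3R^2$, also when $p$ divides $R$. For a Witt vector character of order $p^{a+1}$ evaluated at Teichm\"uller representatives it is $3p^{2a}$.

\end{document}
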